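# A short proof of the dynamical phase transition of ASEP in the KPZ regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nejjar proved that where two rarefaction fans of ASEP first meet, the law of the process converges to a mixture of the empty and the full configuration. The weights are given by the difference of two independent GUE Tracy–Widom variables. We give a short proof for every asymmetry $p\in(1/2,1]$. If the two infinite blocks of the initial data are deleted from the evolving configuration, what remains is an ASEP with some bonds switched off. It approaches equilibrium before the fans meet, and its distance from equilibrium can never increase. Mixing-time estimates and second class particles are therefore unnecessary.

## 1. Introduction

Consider ASEP on $\mathbb Z$ with right jump rate $p\in(1/2,1]$ and left jump rate $q=1-p$. Put $\gamma=p-q$ and $\alpha=q/p$. For an integer $M\ge1$ and large $t$, let
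$$
N=\big\lfloor \gamma t-2\sqrt{M\gamma t}\big\rfloor,\qquad 
\eta_0=\mathbf 1_{(-\infty,-N)}+\mathbf 1_{[0,N]},
$$
and let $\eta_t$ be the configuration at time $t$. Let $\nu_0,\nu_1$ be the point masses at the empty and the full configuration. Let $\chi,\chi'$ be independent GUE Tracy–Widom variables.

**Theorem 1** (Nejjar [N3, Theorem 1]). *Let $\xi\in\mathbb R$, and let $n_M$ be integers with $n_M/M^{1/3}\to\xi$. Then*
$$
\lim_{M\to\infty}\lim_{t\to\infty}\operatorname{Law}\big(\eta_t(\cdot+n_M)\big)
=\mathbb P(\chi-\chi'>\xi)\,\nu_0+\mathbb P(\chi-\chi'\le\xi)\,\nu_1,
$$
*where both limits exist in the sense of weak convergence.*

We also identify the inner limit. The blocking measure $\mu$ and the integer random variable $Y_r$ are defined in Section 2.

**Theorem 2.** *Fix $M$. Let $\sigma,Y,Y'$ be independent, where $\sigma$ has law $\mu$ and $Y,Y'$ have the law of $Y_{\sqrt{2M}}$. If $K=K(t)=o(\sqrt t)$, then the total variation distance between the laws of*
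$$
\big(\eta_t(x)\big)_{|x|\le K}\qquad\text{and}\qquad\big(\sigma(x+Y-Y')\big)_{|x|\le K}
$$
*tends to $0$ as $t\to\infty$.*

For fixed $K$ this is [N3, Theorem 6].

### Previous work

The Gaussian analogue of Theorem 1, for random initial data, is due to Ferrari and Fontes [FF]. The only proof of Theorem 1 known to me is Nejjar's, which rests on his earlier papers [N1, N2].

That proof stops the process at a time $t-t^{b}$, with $b<1/2$. It uses results of [N2] to confine a second class particle, and the particles and holes that have reached it, to a window of size $t^{a}$ with $a<b$. It then modifies the configuration outside the window and controls the effect of this modification. Finally, it uses a hitting-time bound of Benjamini, Berger, Hoffman and Mossel [BBHM] to show that the window reaches equilibrium in the remaining time.

Recently, Bufetov and Dordzhiev [BD] found an exact formula for the law of a second class particle under general initial data, and announced applications to shocks. We do not use it.

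### What is new

The contribution is the proof. We work in coordinates in which the arrival of the fans does not disturb equilibrium, so there is no relaxation time to estimate. The confinement, the modification and the hitting-time bound are all replaced by Lemma 5. That lemma uses only detailed balance and the convergence theorem for one fixed Markov chain. In these coordinates the two fans are exactly step-initial ASEPs, and a single chain of inequalities gives what we need about them (Lemma 6).

Nothing from [N1, N2, N3, BBHM] is assumed. We quote two results: the GUE edge limit, and the one-point limit law for a single step-initial ASEP. The earlier proof also takes the latter law as input, in the form given in [TW2].

Several ingredients are known. That labels carried by second class particles preserve a blocking measure appears in Balázs and Seppäläinen [BS, Section 3], building on Ferrari, Kipnis and Saada [FKS]; see also the Mallows colouring of [BB]. Lemma 6 is a form of slow decorrelation [CFP], a method also used in [N1, N2]. The description of the shock position as a number of holes minus a number of particles is from [FF, N2].

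## 2. Preliminaries

We write $\Rightarrow$ for convergence in law and $\|\cdot\|$ for total variation distance. "Whp" means with probability tending to $1$ as $t\to\infty$. We use the convention $0^0=1$.

### Sorting clocks

Give each bond $\{x,x+1\}$ independent Poisson clocks of rates $p$ and $q$. A configuration assigns a real *letter* to each site. When the first clock rings, put the two letters on the bond in increasing order. When the second rings, put them in decreasing order. With letters $0,1$ this is ASEP.

Sorting commutes with nondecreasing maps of the letters. In particular, using three letters, two nested sets of particles run with the same clocks stay nested, and the size of their difference is conserved.

All our configurations are constant near $-\infty$ and near $+\infty$. Each end of the nonconstant part advances at rate at most $1$. So all our processes are countable-state Markov chains with finitely many jumps in bounded time.

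### The blocking measure

Let $\Omega_0$ be the set of configurations obtained from $\mathbf 1_{[0,\infty)}$ by finitely many swaps. Put $\operatorname{inv}(w)=\#\{i<j:w(i)>w(j)\}$. Recording the number of holes to the right of each particle identifies $w\in\Omega_0$ with an integer partition of $\operatorname{inv}(w)$. Hence
$$
\sum_{w\in\Omega_0}\alpha^{\operatorname{inv}(w)}=\prod_{k\ge1}(1-\alpha^k)^{-1}<\infty .
$$
Let $\mu$ be the probability measure on $\Omega_0$ proportional to $\alpha^{\operatorname{inv}(w)}$. Since $p\alpha=q$, it satisfies detailed balance **for each bond separately**.

If $\bar w$ is ASEP started from $\mathbf 1_{[0,\infty)}$, then
$$
\|\operatorname{Law}(\bar w_s)-\mu\|\to0\qquad(s\to\infty).\tag{1}
$$
For $q>0$ this is the convergence theorem for an irreducible positive recurrent chain. For $q=0$ both measures are the same point mass.

### The two quoted results

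Let $\lambda_m$ be the largest of $m$ points with joint density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_i e^{-x_i^2}$.

**Fact A** [TW1]. *As $m\to\infty$, $\sqrt2\,m^{1/6}(\lambda_m-\sqrt{2m})\Rightarrow\chi$. The distribution function $F$ of $\chi$ is continuous.*

*Step ASEP* has particles $a_1>a_2>\cdots$ started from $a_k(0)=-k$. Let $h_t(x)=\#\{k:a_k(t)\ge x\}$.

Let $\varphi_0,\varphi_1,\dots$ be the orthonormal Hermite functions, so that $\varphi_j(x)$ is a polynomial of degree $j$ times $e^{-x^2/2}$. Let $Z_r\subset\mathbb Z_{\ge0}$ be the determinantal point process with kernel $\int_r^\infty\varphi_j\varphi_k$.

**Fact B.** *For each $r\in\mathbb R$, $h_t(\gamma t-r\sqrt{2\gamma t})$ converges in law to a $\mathbb Z_{\ge0}$-valued variable $Y_r$. If $q=0$, then $\mathbb P(Y_r\ge m)=\mathbb P(\lambda_m\le r)$ for $m\ge1$. If $q>0$, then*
$$
\mathbb E\prod_{i\ge0}\frac1{1+\zeta\alpha^{Y_r+i}}=\mathbb E\prod_{z\in Z_r}\frac1{1+\zeta\alpha^{z}}\qquad(\zeta\ge0).\tag{2}
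$$

For $q>0$ this is [BO, Proposition 11.1], restated in [BB, Section 4.2]; their time variable is our $pt$. For $q=0$ it is the limit theorem of [GW] together with the identification of the limit in [Ba, GTW].

### Two standard lemmas on step ASEP

We prove these for completeness. Lemma 3(ii) is equivalent to [N1, Proposition 2.1], and our argument follows the method of [BO]. The martingale in Lemma 4 is a form of Gärtner's transformation [G].

We twice use the following elementary observation. If $g$ is bounded and has limits at $\pm\infty$, and $D_M/M^{1/3}\Rightarrow D$ with $\mathbb P(D=0)=0$, then
$$
\mathbb E g(D_M)\to g(-\infty)\,\mathbb P(D<0)+g(+\infty)\,\mathbb P(D>0).\tag{3}
$$

**Lemma 3.**

*(i) If $x_t=\gamma t-r\sqrt{2\gamma t}+o(\sqrt t)$, then $h_t(x_t)\Rightarrow Y_r$.*

*(ii) As $M\to\infty$, $(M-Y_{\sqrt{2M}})/M^{1/3}\Rightarrow\chi$.*

*Proof.* (i) Since $h_t$ is monotone, it suffices to show that the nonincreasing functions $r\mapsto\mathbb P(Y_r\le n)$ are continuous. This is clear for $q=0$. For $q>0$, differentiating (2) at $\zeta=0$ gives
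$$
\sum_{n\ge0}\alpha^n\,\mathbb P(Y_r\le n)=\sum_{z\ge0}\alpha^z\int_r^\infty\varphi_z^2 .
$$
The right side is continuous in $r$, so no term on the left can jump.

(ii) Let $r=\sqrt{2M}$ and $W=\min Z_r$. By the determinantal gap formula and Andréief's identity,
$$
\mathbb P(W\ge m)=\det\Big[\int_{-\infty}^r\varphi_j\varphi_k\Big]_{0\le j,k<m}=\mathbb P(\lambda_m\le r).
$$
Fix $c\in\mathbb R$ and take $m=\lceil M-cM^{1/3}\rceil$. Then $\sqrt2\,m^{1/6}(r-\sqrt{2m})\to c$, so Fact A gives $(M-W)/M^{1/3}\Rightarrow\chi$. This settles $q=0$, where $Y_r$ and $W$ have the same law.

For $q>0$, let $\Phi(v)=\prod_{i\ge0}(1+\alpha^{v+i})^{-1}$. This is the distribution function of a real random variable $G$, which we take independent of $Y_r$. Since $\{W\}\subset Z_r\subset[W,\infty)$, equation (2) with $\zeta=\alpha^{-m}$ gives
$$
\mathbb E\,\Phi(W-m)\ \le\ \mathbb P(Y_r-G\ge m)\ \le\ \mathbb E\big[(1+\alpha^{W-m})^{-1}\big].
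$$
Both bounds tend to $F(c)$ by (3). Hence $(M-Y_r+G)/M^{1/3}\Rightarrow\chi$. The law of $G$ does not depend on $M$, so (ii) follows. ∎

**Lemma 4.** *For $t\ge1$ and $b>0$,*
$$
\mathbb P\Big(\max_{s\le t}a_1(s)\ge\gamma t+b\sqrt t\Big)\le\frac{e^{1-b}}{1-\alpha}.
$$

*Proof.* Put $\theta=t^{-1/2}$ and $\psi=pe^\theta+qe^{-\theta}-1$, so that $0\le\psi\le\gamma\theta+\theta^2$. Without the exclusion rule,
$$
S_s=\sum_{k\ge1}\alpha^{k-1}e^{\theta a_k(s)}
$$
would have drift $\psi S_s$. When $a_{k+1}=x$ and $a_k=x+1$, the two suppressed jumps would have contributed
$$
(p\alpha^k-q\alpha^{k-1})(e^{\theta(x+1)}-e^{\theta x})=0.
$$
Thus $e^{-\psi s}S_s$ is a nonnegative local martingale, and $S_0\le(1-\alpha)^{-1}$. On the event in question its maximum is at least $e^{b-1}$. Apply the maximal inequality for nonnegative supermartingales. ∎

## 3. Proof of the theorems

Give the four blocks of $\eta_0$ different letters, and run the sorting clocks from
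$$
\omega_0=\ \underbrace{\cdots\,2\ \ 2}_{x<-N}\ \ \underbrace{0\,\cdots\,0}_{-N\le x<0}\ \ \underbrace{1\,\cdots\,1}_{0\le x\le N}\ \ \underbrace{-1\ \ {-1}\,\cdots}_{x>N}.
$$
Then $\eta_s=\mathbf 1_{\{\omega_s\ge1\}}$ for all $s$. Call the letters $2$ *outer particles*, the letters $-1$ *outer holes*, and the letters $0,1$ *inner*. We split $\omega_s$ into two parts.

* The **skeleton** $\kappa_s$ is obtained by replacing each inner letter by $\frac12$. This map is nondecreasing, so $\kappa$ itself follows the sorting rule. Likewise, the outer particles alone form a step ASEP shifted by $-N$.
* The **word** $w_s\in\Omega_0$ lists the inner letters from left to right. If $y_{-N}(s)<\dots<y_N(s)$ are the inner sites, put $w_s(i)=\omega_s(y_i(s))$ for $|i|\le N$. Put $w_s(i)=\mathbf 1_{\{i\ge0\}}$ for $|i|>N$.

Fix $M$ and put $r=\sqrt{2M}$, so that $N=\lfloor\gamma t-r\sqrt{2\gamma t}\rfloor$.

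### The word is in equilibrium, independently of the skeleton

**Lemma 5.** *As $t\to\infty$, $\ \|\operatorname{Law}(\kappa_t,w_t)-\operatorname{Law}(\kappa_t)\otimes\mu\|\to0$.*

*Proof.* Call a bond $\{i,i+1\}$ of the word *open* at time $s$ if $-N\le i<N$ and $y_{i+1}(s)=y_i(s)+1$. Otherwise call it *closed*.

A swap involving an outer letter leaves the word unchanged, and its rate depends only on the skeleton. A swap of two inner letters leaves the skeleton unchanged, and is an ASEP move of the word across an open bond.

We may therefore construct $(\kappa,w)$ as follows, since the jump rates are the same. First sample the whole path $\kappa$. Then run $w$ from $\mathbf 1_{[0,\infty)}$ with a new, independent family of sorting clocks, ignoring rings at closed bonds.

Given $\kappa$, the word is a Markov chain with a piecewise constant generator. Each of these generators preserves $\mu$, because detailed balance holds bond by bond. Markov kernels contract total variation, so
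$$
d(s):=\|\operatorname{Law}(w_s\mid\kappa)-\mu\|\quad\text{is nonincreasing in }s.
$$

Let $\bar w$ start from $\mathbf 1_{[0,\infty)}$ and use the same clocks as $w$, ignoring none. It is independent of $\kappa$, and its law does not depend on $N$.

Fix $s$ and let $t\to\infty$, so that $N\to\infty$. Whp no outer letter enters $I=[-N/2,N/2]$ by time $s$, and then all word bonds in $I$ stay open. Whp all the finitely many jumps of $\bar w$ up to time $s$ take place inside $I$. On these two events $w_s=\bar w_s$. Hence
$$
\limsup_{t\to\infty}\mathbb E\,d(t)\le\limsup_{t\to\infty}\mathbb E\,d(s)\le\|\operatorname{Law}(\bar w_s)-\mu\|.
$$
Letting $s\to\infty$ and using (1) gives $\mathbb E\,d(t)\to0$. The distance in the lemma is at most $\mathbb E\,d(t)$. ∎

### The skeleton near the origin

At time $t$, let $P$ be the number of outer particles in $[0,\infty)$. Let $H$ be the number of outer holes in $(-\infty,0]$.

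**Lemma 6.** *Let $K=o(\sqrt t)$. Whp there is no outer letter in $[-K,K]$ at time $t$. Moreover $(P,H)\Rightarrow(Y,Y')$, a pair of independent copies of $Y_r$.*

*Proof.* Enlarging $K$, we may assume that it is an integer with $K\ge t^{2/5}$. Put
$$
u=t^{2/3},\qquad s=t-u,\qquad z=-\lceil\gamma u\rceil-2K .
$$
Let $P_v(x)$ be the number of outer particles in $[x,\infty)$ at time $v$. It has the law of $h_v(N+x)$.

At time $s$, start two auxiliary ASEPs, driven by the same clocks as the skeleton. The first occupies $(-\infty,z)$. The second occupies this half-line and all sites of outer particles. From then on, the second contains the first and all outer particles, and it has exactly $P_s(z)$ particles outside the first.

Since $K/\sqrt u\to\infty$, Lemma 4 shows that whp the first ASEP lies strictly to the left of $z+\gamma u+K\le-K$ at time $t$. Therefore, whp,
$$
P_t(K+1)\ \le\ P\ \le\ P_t(-K)\ \le\ P_s(z).\tag{4}
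$$

Call the two ends of this chain $U$ and $V$. Both converge in law to $Y_r$ by Lemma 3(i), because
$$
N+K+1=\gamma t-r\sqrt{2\gamma t}+o(\sqrt t),\qquad N+z=\gamma s-r\sqrt{2\gamma s}+o(\sqrt s).
$$
So for each integer $n$,
$$
\mathbb P(U\le n<V)=\mathbb P(U\le n)-\mathbb P(V\le n)+o(1)\to0 .
$$
As $U$ is tight, **whp equality holds throughout (4)**. Thus whp there is no outer particle in $[-K,K]$, and $P=P_s(z)$. In particular $P\Rightarrow Y_r$.

Next, $(N-\gamma s)/\sqrt s\to\infty$. By Lemma 4, whp no outer particle visits $0$ during $[0,s]$. On that event, deleting the clocks of all bonds in $[0,\infty)$ does not change $P_s(z)$. So $P$ agrees whp with a function of the clocks of the bonds in $(-\infty,0]$.

The map $\kappa\mapsto1-\kappa(-\,\cdot)$ fixes $\kappa_0$ and exchanges outer particles with outer holes. It preserves the dynamics, with the clocks reflected. Hence whp there is no outer hole in $[-K,K]$, we have $H\Rightarrow Y_r$, and $H$ agrees whp with a function of the clocks of the bonds in $[0,\infty)$. The two families of clocks are independent, which gives the joint limit. ∎

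### Proof of Theorem 2

Suppose there is no outer letter in $[-K,K]$ at time $t$. This holds whp by Lemma 6.

Initially the negative sites hold exactly $N$ letters other than $2$. By time $t$, a net number $P$ of outer particles have left the negative sites, so these sites hold $N+P$ such letters. Of these, $H$ are outer holes. Thus exactly $N+P-H$ inner sites are negative, which means that $y_{P-H}(t)=0$. Since all sites of $[-K,K]$ are inner,
$$
\eta_t(x)=w_t(x+P-H)\qquad(|x|\le K).\tag{5}
$$

The pair $(P,H)$ is a function of $\kappa_t$. It converges to $(Y,Y')$ in law by Lemma 6, and hence in total variation, since it takes values in $\mathbb Z^2$. By Lemma 5, $(P,H,w_t)$ converges to $(Y,Y',\sigma)$ in total variation. The theorem now follows from (5). ∎

### Proof of Theorem 1

Let $f$ be a function of finitely many sites, and put $g(n)=\mathbb E f(\sigma(\cdot+n))$. By Theorem 2 the inner limit exists, and
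$$
\lim_{t\to\infty}\mathbb E f\big(\eta_t(\cdot+n_M)\big)=\mathbb E\,g(n_M+Y-Y').
$$
The configuration $\sigma$ is empty far to the left and full far to the right. So $g(-\infty)=\nu_0(f)$ and $g(+\infty)=\nu_1(f)$. By Lemma 3(ii),
$$
\frac{n_M+Y-Y'}{M^{1/3}}\Rightarrow\xi-(\chi-\chi'),
$$
and this limit has no atoms. By (3),
$$
\lim_{M\to\infty}\mathbb E\,g(n_M+Y-Y')=\mathbb P(\chi-\chi'>\xi)\,\nu_0(f)+\mathbb P(\chi-\chi'\le\xi)\,\nu_1(f).
$$
Such functions $f$ determine weak convergence on $\{0,1\}^{\mathbb Z}$. ∎

## 4. A by-product: the second class particle

The same argument recovers [N2, Theorem 1] and [N3, Theorem 4]. Replace the particle of $\eta_0$ at the origin by a second class particle, that is, by the letter $\frac12$. Let $X(t)$ be its position.

Treat this letter as inner. The skeleton is unchanged. The word now lies in the set $\Omega_*$ of finite rearrangements of $\cdots0\,0\,\frac12\,1\,1\cdots$.

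Such a word is determined by the two binary words obtained by rounding $\frac12$ up and down. Neither of these has more inversions than the original word. Therefore
$$
\sum_{w\in\Omega_*}\alpha^{\operatorname{inv}(w)}\le\Big(\sum_{w\in\Omega_0}\alpha^{\operatorname{inv}(w)/2}\Big)^2<\infty .
$$
Let $\sigma_*\in\Omega_*$ have law proportional to $\alpha^{\operatorname{inv}}$ and be independent of $Y,Y'$. Let $Q$ be the position of its letter $\frac12$.

The proofs of (1), Lemma 5 and Theorem 2 apply verbatim, with $\sigma_*$ in place of $\sigma$. This has two consequences.

* For fixed $M$, $X(t)\Rightarrow Q+Y'-Y$. By Lemma 3(ii), $X(t)/M^{1/3}\Rightarrow\chi-\chi'$ as first $t\to\infty$ and then $M\to\infty$.
* For fixed $M$, the configuration seen from $X(t)$ converges in law to $\sigma_*(\cdot+Q)$. By the analogue of (1), this is also the limit seen from the second class particle for the initial data $\cdots0\,0\,\frac12\,1\,1\cdots$.

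## References

[Ba] Yu. Baryshnikov, *GUEs and queues*, Probab. Theory Related Fields 119 (2001), 256–274.

[BB] A. Borodin and A. Bufetov, *ASEP via Mallows coloring*, arXiv:2408.16585.

[BBHM] I. Benjamini, N. Berger, C. Hoffman and E. Mossel, *Mixing times of the biased card shuffling and the asymmetric exclusion process*, Trans. Amer. Math. Soc. 357 (2005), 3013–3029.

[BD] A. Bufetov and A. Dordzhiev, *Second-class particle in ASEP. Rarefaction fan*, arXiv:2611.23191.

[BO] A. Borodin and G. Olshanski, *The ASEP and determinantal point processes*, Comm. Math. Phys. 353 (2017), 853–903.

[BS] M. Balázs and T. Seppäläinen, *Order of current variance and diffusivity in the asymmetric simple exclusion process*, Ann. of Math. 171 (2010), 1237–1265.

[CFP] I. Corwin, P. L. Ferrari and S. Péché, *Universality of slow decorrelation in KPZ growth*, Ann. Inst. Henri Poincaré Probab. Stat. 48 (2012), 134–150.

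[FF] P. A. Ferrari and L. R. G. Fontes, *Shock fluctuations in the asymmetric simple exclusion process*, Probab. Theory Related Fields 99 (1994), 305–319.

[FKS] P. A. Ferrari, C. Kipnis and E. Saada, *Microscopic structure of travelling waves in the asymmetric simple exclusion process*, Ann. Probab. 19 (1991), 226–244.

[G] J. Gärtner, *Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes*, Stochastic Process. Appl. 27 (1988), 233–260.

[GTW] J. Gravner, C. A. Tracy and H. Widom, *Limit theorems for height fluctuations in a class of discrete space and time growth models*, J. Stat. Phys. 102 (2001), 1085–1132.

[GW] P. W. Glynn and W. Whitt, *Departures from many queues in series*, Ann. Appl. Probab. 1 (1991), 546–572.

[N1] P. Nejjar, *GUE×GUE limit law at hard shocks in ASEP*, Ann. Appl. Probab. 31 (2021), 321–350.

[N2] P. Nejjar, *KPZ statistics of second class particles in ASEP via mixing*, Comm. Math. Phys. 378 (2020), 601–623.

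[N3] P. Nejjar, *Dynamical phase transition of ASEP in the KPZ regime*, Electron. J. Probab. 26 (2021), 1–20; arXiv:2009.01746.

[TW1] C. A. Tracy and H. Widom, *Level-spacing distributions and the Airy kernel*, Comm. Math. Phys. 159 (1994), 151–174.

[TW2] C. A. Tracy and H. Widom, *Asymptotics in ASEP with step initial condition*, Comm. Math. Phys. 290 (2009), 129–154.
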